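\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The sharp range of non-degeneracy]{The sharp range of symmetry and non-degeneracy for a singular Liouville equation in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-degeneracy, Liouville equation, $Q$-curvature, symmetry breaking}

\begin{abstract}
We study the normal solutions of $(-\Delta)^{n/2}u=|x|^{n(\alpha-1)}e^{nu}$ in $\R^n$, with $\alpha>1$. For $n\ge8$ we show that all of them are radial and non-degenerate if and only if $\alpha\le2$. For every $n\ge3$ we find non-radial normal solutions for all $\alpha>2$, with at most one exceptional value of $\alpha$ when $n=3$ or $n=4$.
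\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the singular Liouville equation
\begin{equation}\label{eq:main}
(-\Delta)^{\frac n2}u=|x|^{n(\alpha-1)}e^{nu}\ \text{ in }\R^n,\qquad \int_{\R^n}|x|^{n(\alpha-1)}e^{nu}<+\infty .
\end{equation}
Following \cite{HMM}, a solution is called \emph{normal} if, for some $c\in\R$,
\begin{equation}\label{eq:normal}
u(x)=c+\frac1{\gamma_n}\int_{\R^n}\log\Big(\frac{1+|y|}{|x-y|}\Big)|y|^{n(\alpha-1)}e^{nu(y)}\,dy,\qquad\gamma_n=\frac{(n-1)!}2|\Sp^n| .
\end{equation}
These are the solutions which behave logarithmically at infinity. The problem is invariant under the dilations $u\mapsto u(\rho\,\cdot)+\alpha\log\rho$, so that $z=x\cdot\nabla u+\alpha$ solves
\begin{equation}\label{eq:lin}
(-\Delta)^{\frac n2}\ph=n|x|^{n(\alpha-1)}e^{nu}\ph\ \text{ in }\R^n .
\end{equation}
We say that $u$ is \emph{non-degenerate} if every bounded solution of \eqref{eq:lin} is a multiple of $z$.

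In low dimension the solutions are explicit. For $n=1$ and $\alpha\ne1$, DelaTorre, Mancini, Pistoia and Provenzano \cite{DMPP} showed that solutions exist only if $\alpha<2$, and that all of them are even and non-degenerate. For $n=2$, non-radial solutions and additional kernel elements occur exactly when $\alpha$ is an integer \cite{PT,Es,DEM}.

For $n\ge3$ and $\alpha\neq1$ no formula is known, and non-degeneracy was left open in \cite{DMPP}. Hyder, Mancini and Martinazzi \cite{HMM} constructed a radial normal solution $u_\alpha$. Li, Li, Wei and Yang \cite{LLWY} recently proved that it is unique up to dilation, and determined the values $\alpha_{n,k}$, $k\ge2$, at which it degenerates. The smallest one satisfies $n-1<\alpha_{n,2}<n-1+\frac2{n-2}$. They also obtained local branches of non-radial solutions issuing from each $\alpha_{n,k}$, and proved by compactness that all normal solutions are radial when $\alpha-1>0$ is sufficiently small. The range $\alpha<1$, where moving planes apply (see \cite{AWZ}), will not be discussed here.

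It remains to decide for which $\alpha>1$ the conclusion of \cite{DMPP} holds for \emph{all} normal solutions. We find that the threshold is not $\alpha_{n,2}$, but the same number as in dimension one.

\begin{theorem}\label{thm:main}
Let $n\ge8$ and $\alpha>1$. The following statements are equivalent:
\begin{enumerate}[i)]
\item $\alpha\le2$;
\item every normal solution of \eqref{eq:main} is a dilation of $u_\alpha$;
\item every normal solution of \eqref{eq:main} is non-degenerate.
\end{enumerate}
\end{theorem}

The necessity of $\alpha\le2$ comes from a result which holds in every dimension.

\begin{theorem}\label{thm:break}
Let $n\ge3$ and $\alpha>2$. If $n\in\{3,4\}$, assume that $\alpha\ne\alpha_{n,2}$. Then \eqref{eq:main} has a non-radial normal solution.
\end{theorem}

In particular, for $n\geq4$ symmetry is already broken on the interval $(2,\alpha_{n,2})$, where the radial solution is still non-degenerate. We expect that $\alpha\le 2$ implies ii) and iii) also for $3\le n\le7$. We do not prove this: the constants of Section~\ref{sec:sym} are not good enough in those dimensions. The two exceptional cases of Theorem \ref{thm:break} remain open as well.

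The proof of symmetry builds on the recent solution of the generalized Chang--Yang conjecture on the round sphere \cite{GLWY,GHLWXY}. From these papers we take a virial identity, its use to bound second moments, and the plan of comparing a bound for the maximum of the density with a spectral gap. The singular weight creates two difficulties. The virial identity contains the unbounded factor $\cosh^2\log|x|$, and the spherical harmonics of degree one do not disappear. Our main new tool is Lemma \ref{lem:ray}, which controls the solution along each ray. Its second part becomes stronger when the mass gathers near two antipodal points, and this is what allows us to reach $\alpha=2$. Theorem \ref{thm:break} is proved by a degree argument when the radial solution is stable with respect to harmonics of degree two, and by lowering a free energy otherwise.

\medskip
Section \ref{Sec:prel} collects known results and rewrites the problem on a cylinder and on a sphere. Theorem \ref{thm:main} is proved in Section \ref{sec:sym}, assuming Theorem \ref{thm:break}, whose proof occupies Section \ref{sec:break}.

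\section{Preliminaries and classification results}\label{Sec:prel}

From now on $n\ge3$, $\alpha>1$ and $\beta:=n\alpha$. We write $\mathcal H_\ell$ for the spherical harmonics of degree $\ell$ on $\Sp^{n-1}$. We shall use the following results.

\begin{theorem}[{\cite[Theorems 1.1 and 2.1]{HMM}}]\label{thm:HMM}
A normal solution $u$ is continuous, satisfies $u(x)/\log|x|\to-2\alpha$ as $|x|\to\infty$, and has $\int_{\R^n}|x|^{\beta-n}e^{nu}=2\alpha\gamma_n$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1--1.3 and Corollary 1.1]{LLWY}}]\label{thm:LLWY}\
\begin{enumerate}[i)]
\item After a dilation, a normal solution is such that $t\mapsto u(e^t\omega)+\alpha t$ is even, and non-increasing on $[0,\infty)$, for every $\omega\in\Sp^{n-1}$.
\item There is exactly one radial normal solution $u_\alpha$, up to dilation.
\item The linearization at $u_\alpha$ has a non-trivial kernel in the sector of $\mathcal H_2$ for exactly one value $\alpha=\alpha_{n,2}>n-1$. If $1<\alpha<\alpha_{n,2}$, then $u_\alpha$ is non-degenerate.
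\end{enumerate}
\end{theorem}

The monotonicity in i) is contained in Step 2 of the moving plane argument in \cite[Section 3]{LLWY}.

Let $x=e^t\omega$, and let $d\omega$ be the normalized measure on $\Sp^{n-1}$. We set
$$
a=\cosh t,\qquad X=(\omega/a,\tanh t)\in\Sp^n,\qquad \omega_v=\omega\cdot v,\qquad\xi=\xi_v=\omega_v/a\qquad(v\in\Sp^{n-1}).
$$
Thus $\xi_v=X\cdot v$, if $\Sp^{n-1}$ is identified with the equator of $\Sp^n$. A prime always refers to a second point, and dots denote derivatives of functions of one variable. With $\tau=t-t'$, $s=\omega\cdot\omega'$ and $S=X\cdot X'$, we have $aa'(1-S)=\cosh\tau-s$. We put
$$
L(\tau,s)=\log(\cosh\tau-s),\qquad \psi(S)=-\log(1-S),
$$
and denote by $L*$ and $\psi*$ the corresponding integral operators.

Given a normal solution, write the probability measure $\mu=(2\alpha\gamma_n)^{-1}|x|^{\beta-n}e^{nu}dx$ as $p(t,\omega)\,dt\,d\omega$. Since $|x-x'|^2=2e^{t+t'}(\cosh\tau-s)$, equation \eqref{eq:normal} becomes
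\begin{equation}\label{eq:p}
p=C\,e^{-\beta L*p},\qquad\text{that is,}\qquad p=Z^{-1}a^{-\beta}e^{\beta V},\quad V=\psi*p,
\end{equation}
where $C$ and $Z$ are normalizing constants. The round measure of $\Sp^n$ is a multiple of $a^{-n}dt\,d\omega$. By Theorem \ref{thm:HMM}, $\mu$ has a bounded density with respect to it, so that $V\in C^1(\Sp^n)$. Hence $a^\beta p$ is bounded above and away from zero, and $\nabla\log p$ is bounded on the cylinder. Reversing the computation, a probability density which solves \eqref{eq:p} with $V$ bounded gives a normal solution.

We always choose the dilation of Theorem \ref{thm:LLWY} i). Then $p$ is even in $t$ and non-increasing in $|t|$. Averages with respect to $\mu$ and $\mu\otimes\mu$ are denoted by $\av{\cdot}$ and $\langle\!\langle\cdot\rangle\!\rangle$.

The first identity below is the weighted form of \cite[Section 2]{GHLWXY}. The second one is also in \cite{LLWY}.

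\begin{lemma}\label{lem:vir}
For $v\in\Sp^{n-1}$ and $\ph\in C^1([-1,1])$ we have
\begin{gather}
\frac\beta2\avv{\frac{(\xi-\xi')(\ph(\xi)-\ph(\xi'))}{1-S}}=\av{(1-\xi^2)\dot\ph(\xi)}+(\beta-n)\av{a^2\xi\ph(\xi)},\label{vir}\\
\av{a\,\omega}=0,\label{cm}\\
\av{\cosh2t}\ge\tfrac\beta2\big(\av{\cosh2t}-\av a^2\big).\label{rad}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Xi$ be the gradient of $\xi$ on $\Sp^n$. Then
$$
\operatorname{div}\Xi=-n\xi,\quad \Xi\xi=1-\xi^2,\quad \Xi\log a=-\xi\sinh^2t,\quad \Xi\psi(S)=\xi-\frac{\xi-\xi'}{1-S}.
$$
We integrate the divergence of $a^{n-\beta}e^{\beta V}\ph(\xi)\Xi$ over $\Sp^n$ and symmetrize the double integral. This gives \eqref{vir}. The choice $\ph=1$ gives \eqref{cm}, because $\beta\neq n$. Integrating $\partial_t(p\sinh t\cosh t)$ over the cylinder, we get in the same way
$$
\av{\cosh2t}=\frac\beta2\avv{\frac{\cosh(t+t')\sinh^2\tau}{\cosh\tau-s}}\ge\frac\beta2\avv{\cosh(t+t')(\cosh\tau-1)}.
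$$
Since $p$ is even in $t$, this is \eqref{rad}.
\end{proof}

Finally, we split the kernel as $L=k(\tau)-G(\tau,s)$, where $k=\int L\,d\omega'$. The function $k$ is of class $C^1$, and $k-|\tau|$ and $\dot k$ are bounded. Averaging the identity $\partial_\tau^2L+\Delta_{\omega'}L=(n-2)s/(\cosh\tau-s)$ shows that $\ddot k>0$ for $\tau\ne0$. The operator $G*$ annihilates functions of $t$. On $\phi(t)Y(\omega)$, with $Y\in\mathcal H_\ell$ and $\ell\ge1$, it acts by convolving $\phi$ with
\begin{equation}\label{Gl}
G_\ell(\tau)=\sum_{j\in\ell+2\mathbb N_0}\frac{\kappa_{j,\ell}}{j\cosh^j\tau},\qquad
\kappa_{j,\ell}=\frac{j!\,\Gamma(\frac n2)}{2^j\,(\frac{j-\ell}2)!\,\Gamma(\frac{j+\ell+n}2)} .
\end{equation}
This follows by expanding $\psi(s/\cosh\tau)$, since $\kappa_{j,\ell}$ is the Funk--Hecke eigenvalue of $s^j$ on $\mathcal H_\ell$. The eigenvalues of $\psi(s)$ are classical (see \cite{Be} or \cite[Section 3]{GLWY}), and we obtain
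\begin{equation}\label{G0}
0<G_{\ell+2}\le G_\ell\le G_\ell(0)=\frac{(n-2)!\,(\ell-1)!}{(n+\ell-2)!}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:sym}

In this section $n\ge8$, $n<\beta\le2n$, and $p$ is a solution of \eqref{eq:p}. Our goal is to show that $p$ does not depend on $\omega$. The numbers $c_r=\int_\R a^{-r}dt$ satisfy $c_{r+2}=\frac r{r+1}c_r$. We set
$$
q(t)=\frac{a^{2-\beta}}{c_{\beta-2}},\qquad\sigma=\int_\R q\sinh^2t\,dt=\frac1{\beta-4},
$$
and we shall estimate the quantities
$$
b=\av{\sinh^2t},\qquad\delta=|\av X|,\qquad m=\max_{v\in\Sp^{n-1}}\av{\xi_v^2}\in(0,1).
$$

\subsection{The density along rays}

\begin{lemma}\label{lem:ray}
For every $\omega$, the function $p(t,\omega)/q(t)$ is non-increasing in $|t|$. Moreover,
\begin{equation}\label{ray2}
\beta\av a^2\,b\le\avv{(1+s)^2(\cosh2t\cosh2t'-s\,aa')}.
\end{equation}
\end{lemma}

\begin{proof}
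Consider the non-negative measure $d\pi=-2\sinh t'\,\partial_tp(t',\omega')\,dt'd\omega'$ on $\{t'>0\}$. For bounded $F=F(\omega')$, integration by parts gives
$$
\int F\,d\pi=\av{aF},\qquad\int a'F\,d\pi=\av{F\cosh2t}.
$$
In particular $\int s\,d\pi=0$ by \eqref{cm}. Let $t>0$. We differentiate \eqref{eq:p} and use that
$$
L(t+t',s)-L(t-t',s)=2\operatorname{artanh}\frac{\sinh t\sinh t'}{aa'-s}\ge\frac{2\sinh t\sinh t'}{aa'-s}\qquad(t'>0).
$$
We find
$$
-\partial_t\log p=\beta\int_{t'>0}\big(L(t+t',s)-L(t-t',s)\big)\big(-\partial_tp(t',\omega')\big)\,dt'd\omega'\ge\beta\sinh t\int\frac{d\pi}{aa'-s}.
$$
Let $w=1$ or $w=1+s$. In both cases $\int w\,d\pi=\av a$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{ray}
-\partial_t\log p\ge\frac{\beta\av a^2\sinh t}{\mathcal D_w},\qquad\mathcal D_w(t,\omega)=\int w^2\,(a\cosh2t'-sa')\,d\mu(t',\omega')>0.
\end{equation}
We have $\mathcal D_1=a\av{\cosh2t}$, while \eqref{rad} says that $\beta\av a^2\ge(\beta-2)\av{\cosh2t}$. Hence $-\partial_t\log p\ge(\beta-2)\tanh t$, which is the first claim. To obtain \eqref{ray2}, take $w=1+s$, multiply \eqref{ray} by $p\,\mathcal D_w\sinh t$ and integrate by parts in $t$.
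\end{proof}

Lemma \ref{lem:ray} and Chebyshev's integral inequality give, for $F\ge0$ non-decreasing in $|t|$,
\begin{equation}\label{dom}
\int_\R F(t)p(t,\omega)\,dt\le\int_\R Fq\,dt\int_\R p(t,\omega)\,dt\qquad\text{for every }\omega .
\end{equation}
In particular $b\le\sigma$. One more application of Chebyshev's inequality on each ray gives
\begin{equation}\label{cheb}
\av{F\sinh^2t}\le\sigma\av F\qquad\text{if $F(t,\omega)\ge0$ is even in $t$ and non-increasing in $|t|$.}
\end{equation}

\begin{lemma}\label{lem:delta}
We have $\delta\le b$ and $\delta\le\frac\sigma2\sqrt m$.
\end{lemma}

\begin{proof}
The last component of $\av X$ vanishes, so $\delta=\av{\xi_v}$ for some $v\in\Sp^{n-1}$. By \eqref{cm}, $\delta=\av{\omega_v(a^{-1}-\kappa a)}$ for every $\kappa\in\R$. The choice $\kappa=1$ gives $\delta\le b$. Now let $\kappa=(1+\sigma)^{-1/2}$. By \eqref{dom} and Jensen's inequality, on each ray the $p$-mean of $a$ lies in $[1,\kappa^{-1}]$ and that of $a^{-1}$ lies in $[\kappa,1]$. Therefore, by \eqref{cheb},
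$$
\delta\le(1-\kappa)\av{|\omega_v|}\le(1-\kappa)\av{a^2\xi_v^2}^{\frac12}\le(\sqrt{1+\sigma}-1)\sqrt m .\qedhere
$$
\end{proof}

\subsection{The second moments}

Let $\theta=1/(1+m)$. From $\frac1{1-S}\ge2\theta-\theta^2(1-S)$ we get, for non-decreasing $\ph=\ph(\xi)$,
\begin{multline}\label{tan}
\frac12\avv{\frac{(\xi-\xi')(\ph(\xi)-\ph(\xi'))}{1-S}}\ge(2\theta-\theta^2)\big(\av{\xi\ph}-\av\xi\av\ph\big)\\
+\theta^2\big(\av{\xi\ph X}\cdot\av X-\av{\xi X}\cdot\av{\ph X}\big).
\end{multline}

\begin{proposition}\label{prop:m}
We have $m<m_*:=\dfrac3{3n-7}$.
\end{proposition}

\begin{proof}
Choose $v$ with $\av{\xi^2}=m$. Then $\av{\xi X}=mv$. Set $b_1=\av{\xi^2\sinh^2t}$, so that $b_1\le b$ and $b_1\le\sigma m$. Writing $\av{\xi^2X}=\av X-\av{(1-\xi^2)X}$, we see that
$$
\av{\xi^2X}\cdot\av X\ge-\delta\min\{m,1-m\}.
$$
Hence, for $\ph(\xi)=\xi$, the right-hand side of \eqref{tan} is at least $\theta m-\delta^2-\theta^2\delta\min\{m,1-m\}$. The right-hand side of \eqref{vir} equals $1-m+(\beta-n)(m+b_1)$. Rearranging,
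\begin{equation}\label{A}
(1-m)\Big(\frac{nm}{1+m}-1\Big)+\frac{(2n-\beta)m^2}{1+m}\le(\beta-n)b_1+\beta\delta^2+\frac{\beta\delta\min\{m,1-m\}}{(1+m)^2}.
\end{equation}

\textbf{Step 1.} We exclude $m_*\le m\le0.7$. By Lemma \ref{lem:delta} and the inequality $\sqrt m\le\frac13(1+m)^2$, the right-hand side of \eqref{A} is at most
\begin{equation}\label{1112}
m\Big(\frac{\frac76\beta-n}{\beta-4}+\frac\beta{4(\beta-4)^2}\Big)\le\frac{11}{12}\,m .
\end{equation}
To check \eqref{1112}, replace $n$ by its lower bound $\max\{8,\beta/2\}$. The bracket then increases for $8\le\beta\le16$, decreases for $\beta\ge16$, and equals $\frac{11}{12}$ at $\beta=16$. It follows that
$$
Q(m):=(1-m)\big((n-1)m-1\big)-\tfrac{11}{12}m(1+m)\le0 .
$$
The polynomial $Q$ is concave. We have $Q(m_*)=\frac{m_*}{12}(5-27m_*)>0$ because $m_*\le\frac3{17}$, and $Q(0.7)\ge1.17-1.1>0$. Thus $m\notin[m_*,0.7]$.

\textbf{Step 2.} We exclude $m>0.7$. In this case both terms on the left of \eqref{A} are non-negative. If $\beta<13$, then $2n-\beta>3$ and the second term exceeds $m$, against \eqref{1112}. So let $\beta\ge13$. We split the integrand of \eqref{ray2} as
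$$
aa'(1+s-s^2-s^3)+(1+s)^2(\cosh2t\cosh2t'-aa').
$$
The kernel $aa's$ has mean zero by \eqref{cm}, and $aa's^3$ is positive definite. Also,
$$
\langle\!\langle aa's^2\rangle\!\rangle\ge\av{a\omega_v^2}^2=\av{a^3\xi^2}^2\ge(m+\tfrac32b_1)^2.
$$
So the first term has mean at most $\av a^2-m^2-3mb_1$. In the second term we use $(1+s)^2\le2(1+s)$ and $|\av{\omega\cosh2t}|=|\av{\omega(\cosh2t-a)}|\le2b$. Its mean is therefore at most $2(1+2b)^2+8b^2-2\av a^2$. Since $\av a\ge1$ and $b\le\sigma\le\frac19$, \eqref{ray2} gives
\begin{equation}\label{B}
\big(\beta-8-\tfrac{16}9\big)b+2.1\,b_1\le1-m^2 .
\end{equation}
By Lemma \ref{lem:delta}, $\beta\delta\le\frac{\beta\sigma}2\le\frac{13}{18}$ and $\delta\le b$. Since $b_1\le b$ and $\beta-8\ge5$, \eqref{B} implies
$$
(\beta-n)b_1+\beta\delta^2\le(\beta-8)b_1+\tfrac{13}{18}b\le1.1\,(1-m^2).
$$
The last term of \eqref{A} is at most $\frac14(1-m)$. Dividing \eqref{A} by $1-m$, we obtain
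$$
\frac{8m}{1+m}-1\le1.1\,(1+m)+\frac14 .
$$
This is false at $m=0.7$ and at $m=1$. By concavity it is false in between, a contradiction.
\end{proof}

\subsection{An upper bound for the density}

\begin{proposition}\label{prop:D}
We have $p\le Dq$, with $D=e^{2.05}$.
\end{proposition}

\begin{proof}
Let $v$ be a maximum point of $V$ on the equator, let $\xi=\xi_v$, and set
$$
J=\Big\langle\frac{\xi^2}{1-\xi}\Big\rangle,\qquad I=\Big\langle\frac\xi{1-\xi}\Big\rangle=J+\av\xi .
$$
These numbers are finite, because $\mu$ has a bounded density on $\Sp^n$. For the same reason \eqref{vir} and \eqref{tan} extend by approximation to $\ph=1/(1-\xi)$. Since $V$ is even in $t$, its full gradient vanishes at $v$, which means that $\av{\ph X}=Iv$. Consequently $\av{\xi\ph X}=Iv-\av X$, and the right-hand side of \eqref{tan} equals
$$
(2\theta-\theta^2)(J-\av\xi I)+\theta^2\big(\av\xi I-\delta^2-I\av{\xi^2}\big)\ge\theta J-\theta^2\big(2m\delta J+m\delta+(1+2m)\delta^2\big).
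$$
Here we used $\av{\xi^2}\le m$ and $\theta-\theta^2=m\theta^2$. On the other hand, $\av{(1-\xi^2)\dot\ph}=1+2I$. By \eqref{cm} and \eqref{cheb},
$$
\av{a^2\xi\ph}=\Big\langle\frac{a^2\xi^2}{1-\xi}\Big\rangle\le(1+\sigma)J .
$$
Thus \eqref{vir} gives
$$
\Big(n-\frac{\beta m}{1+m}-(\beta-n)\sigma-2-2\theta^2m\beta\delta\Big)J\le1+2\delta+\theta^2m\beta\delta+\beta\delta^2 .
$$
By Proposition \ref{prop:m} and Lemma \ref{lem:delta}, and since $8\le n<\beta\le2n$,
\begin{gather*}
nm\le\tfrac{24}{17},\qquad\tfrac{\beta m}{1+m}\le2.4,\qquad(\beta-n)\sigma\le\tfrac23,\qquad\theta^2m\le0.1275,\\
8\delta\le\beta\delta\le\sqrt m\le0.4201 .
\end{gather*}
Hence $(n-5.18)J\le1.181$, and so $nJ\le3.36$.

Next, with $y=1/(1-\xi)$, the function
$$
\frac{\psi(\xi)-\xi}{\xi^2}=\int_0^1\frac{ry}{(1-r)y+r}\,dr
$$
is concave in $y$. Its tangent line at $y=2$ is $12\log2-8+(3-4\log2)y\le0.32+0.23\,y$. Therefore
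$$
V(v)=\av{\psi(\xi)}\le\delta+0.32\,m+0.23\,J .
$$
To estimate the constant $Z$ in \eqref{eq:p}, let $d\nu=c_\beta^{-1}a^{-\beta}dt\,d\omega$. Jensen's inequality gives $Z\ge c_\beta\exp(\beta\int V\,d\nu)$. Using $\psi(S)+\psi(-S)\ge S^2$ and \eqref{dom}, we find
$$
\int V\,d\nu\ge\frac12\iint S^2\,d\nu\,d\mu\ge\frac{\av{a^{-2}}}{2n}\int a^{-2}d\nu\ge\frac1{2n}\cdot\frac{\beta-2}{\beta-1}\cdot\frac\beta{\beta+1}\ge\frac8{21n}.
$$
By Lemma \ref{lem:ray}, $p/q\le c_{\beta-2}Z^{-1}e^{\beta V(v)}$, and $c_{\beta-2}/c_\beta=1+\frac1{\beta-2}$. Since $0.32\cdot\frac{24}{17}+0.23\cdot3.36-\frac8{21}<0.845$, we conclude that
$$
\log\frac pq\le\frac1{\beta-2}+\frac{0.2101\,\beta}{\beta-4}+0.845\min\Big\{\frac\beta8,2\Big\}.
$$
The right-hand side is convex on $[8,16]$ and decreasing on $[16,\infty)$. It is less than $1.44$ at $\beta=8$ and less than $2.05$ at $\beta=16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: conclusion}

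Let $\bar p(t)$ and $\bar U(t)$ be the means of $p$ and $U=\log p$ over $\omega$, and let $g=p-e^{\bar U}$. By \eqref{eq:p}, $U-\bar U=\beta G*g$. Since $p\le Dq$ and $e^{\bar U}\le\bar p$,
$$
g=(U-\bar U)\int_0^1p^re^{(1-r)\bar U}dr,\qquad\int_0^1p^re^{(1-r)\bar U}dr\le W(t):=\int_0^1(Dq)^r\bar p^{\,1-r}dr .
$$
Let $g_\ell(t)$ be the component of $g(t,\cdot)$ in $\mathcal H_\ell$. With the scalar product of $L^2(d\omega)$, we obtain
\begin{equation}\label{gap}
\sum_{\ell\ge0}\int_\R\frac{\|g_\ell\|^2}W\,dt\le\int g\,(U-\bar U)=\beta\sum_{\ell\ge1}\iint G_\ell(t-t')\big(g_\ell(t),g_\ell(t')\big)\,dt\,dt'<\infty .
\end{equation}
If $F\ge0$ is non-decreasing in $|t|$, H\"older's inequality and \eqref{dom} give
\begin{equation}\label{W}
\int_\R WF\,dt\le\frac{D-1}{\log D}\int_\R qF\,dt\le\frac{10}3\int_\R qF\,dt .
\end{equation}
We now compare the two sides of \eqref{gap} term by term.

For $\ell\ge2$ we have $\beta G_\ell\le\frac\beta{n(n-1)}\le\frac27$ by \eqref{G0}. By the Cauchy--Schwarz inequality and \eqref{W}, the $\ell$-th term on the right is at most $\frac{20}{21}\int\|g_\ell\|^2/W$.

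For $\ell=1$, let $h(t)$ be a coordinate of $g_1$ in an orthonormal basis of $\mathcal H_1$. It is even, and $\int ah\,dt=0$ by \eqref{cm}. By \eqref{Gl}, $G_1$ is a positive combination of powers of $1/\cosh\tau$, hence it is positive definite. So $G_1(t-t')=(\Phi_t,\Phi_{t'})$ for some curve $\Phi_t$ in a Hilbert space, and
$$
\iint G_1(t-t')h(t)h(t')=\Big\|\int h\,\Big(\frac{\Phi_t+\Phi_{-t}}2-a\Phi_0\Big)dt\Big\|^2\le\int WE\,dt\int\frac{h^2}W\,dt,
$$
where $E(t)=\frac12\big(G_1(0)+G_1(2t)\big)-2aG_1(t)+a^2G_1(0)$. Now
$$
\sum_j\frac{\kappa_{j,1}}j=G_1(0)=\frac1{n-1},\qquad\sum_j\kappa_{j,1}=\int\frac{s^2}{1-s}\,d\omega'=\frac1{n-3}.
$$
Let $y=\sinh^2t$. Using $G_1(2t)\le G_1(0)/(1+2y)$ and $a^{1-j}\ge1-\frac{j-1}2y$, we get
$$
(n-1)E\le\frac{2y^2}{1+2y}+\frac{2y}{n-3}\le\frac{y^2}{1+y}+\frac{y^2}{(1+y)^2}+\frac{2y}{n-3}.
$$
The last function is increasing in $y$, so \eqref{W} applies and gives
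$$
\beta\int WE\le\frac{10}3\,\frac\beta{n-1}\Big(\frac3{(\beta-4)(\beta-1)}+\frac3{\beta^2-1}+\frac2{(n-3)(\beta-4)}\Big).
$$
This expression decreases in $\beta$ and in $n$. At $\beta=n=8$ it equals $\frac{10}{21}(\frac67+\frac8{21}+\frac45)<0.98$.

Hence the right-hand side of \eqref{gap} is at most $0.98$ times the left-hand side. Therefore $g=0$, and $u$ is radial. By Theorem \ref{thm:LLWY}, and since $\alpha_{n,2}>2$, we have proved that i) implies ii) and iii).

Conversely, let $\alpha>2$. Theorem \ref{thm:break} provides a non-radial normal solution $u$, so ii) fails. For some $i,j$ the function $x_i\partial_ju-x_j\partial_iu$ is a non-zero bounded solution of \eqref{eq:lin}. It has zero mean on the spheres centered at the origin, whereas $z(x)\to\alpha$ as $x\to0$. So it is not a multiple of $z$, and iii) fails. \qed

\section{On the existence of non-radial solutions}\label{sec:break}

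Let $n\ge3$ and $\alpha>2$. Let $p_0(t)$ be the even density of the radial solution, and $V_0=\psi*p_0$. The operator $\phi\mapsto\beta G_2*(p_0\phi)$ on $L^2(\R,p_0dt)$ is self-adjoint, with a bounded positive kernel. Its norm $\vartheta$ is thus a simple eigenvalue, and the eigenfunction $\phi_0$ is positive, even, bounded and continuous. If $\vartheta=1$, then $\phi_0Y$ solves the linearized equation for every $Y\in\mathcal H_2$, so that $\alpha=\alpha_{n,2}$. Theorem \ref{thm:break} therefore follows from Propositions \ref{prop:stable} and \ref{prop:unstable} below.

\subsection{The case $\vartheta<1$}

Degree arguments for mean field equations go back to \cite{Li,CL}. Here the symmetries and an auxiliary potential spare us any fine blow-up analysis. Let $\xi=\omega_n/a$. Let $\mathcal X\subset C(\Sp^n)$ be the space of functions of $|t|$ and $|\omega_n|$, and consider the closed convex set
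$$
\mathcal K=\{V\in\mathcal X:\ V-\log a\text{ is non-increasing in }|t|\}.
$$
For $\lambda\ge0$ and $V\in\mathcal X$ we define
$$
T_\lambda V=\psi*p,\qquad p=Z^{-1}a^{-\beta}e^{\beta V-\lambda(1-\xi^2)},
$$
where $Z$ makes $p$ a probability density. The map $(\lambda,V)\mapsto T_\lambda V$ is continuous, and it sends bounded sets to bounded subsets of $C^1(\Sp^n)$. If $V\in\mathcal K$, then $p$ is even and non-increasing in $|t|$. So is $-L(\cdot,s)$, and convolution in $t$ preserves this property. Since $T_\lambda V-\log a$ differs from $-L*p$ by a constant, $T_\lambda$ maps $\mathcal K$ into itself.

\begin{lemma}\label{lem:comp}
The set $\{(\lambda,V)\in[0,\infty)\times\mathcal K:\ T_\lambda V=V\}$ is bounded.
\end{lemma}

\begin{proof}
Take a sequence $(\lambda_j,V_j)$ in this set, with measures $\mu_j$ and constants $Z_j$. We show that a subsequence is bounded. We may assume that $\mu_j\rightharpoonup\mu$ on $\Sp^n$.

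Repeating the proof of Lemma \ref{lem:vir}, we find that the left-hand side of \eqref{rad} acquires the term $-2\lambda\av{\xi^2\sinh^2t}\le0$. So \eqref{rad} still holds, and $\av a^2\le\av{a^2}$ gives $\av{\sinh^2t}\le2/(\beta-4)$. Similarly, for $\ph(\xi)=\xi$, the right-hand side of \eqref{vir} acquires the term $2\lambda\av{\xi^2(1-\xi^2)}\ge0$. Thus every $\mu_j$ satisfies
\begin{equation}\label{poh}
\frac\beta2\avv{\frac{(\xi-\xi')^2}{1-S}}\ge(\beta-n)\av{\xi^2}.
\end{equation}
The bound on $\av{\sinh^2t}$ shows that $\mu$ has no atoms at the poles. Monotonicity in $|t|$ excludes the other atoms off the equator. By symmetry, $\mu$ can only have atoms at $\pm e_n$, of equal mass $\mu_*$.

We have $\psi(S)=\log(2/|X-X'|^2)$, so $V_j\ge-\log2$. Jensen's inequality, used as in \cite{BM}, shows that for $r\geq1$
\begin{equation}\label{BM}
e^{\beta V_j}\text{ is bounded in $L^r$ near each point $X$ with }2\beta r\,\mu(\{X\})<n .
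\end{equation}

Suppose that $\lambda_j\to\infty$, or that $\lambda_j$ is bounded and $Z_j\to\infty$. In the first case $Z_j\ge c_\varepsilon e^{-\varepsilon\lambda_j}$ for every $\varepsilon>0$. In both cases, by \eqref{BM}, $\mu_j$ tends to zero on compact sets not containing $\pm e_n$. Hence $\mu=\frac12(\delta_{e_n}+\delta_{-e_n})$. The kernel in \eqref{poh} is bounded. It tends to $0$ at $\pm(e_n,e_n)$ and to $2$ at $\pm(e_n,-e_n)$. In the limit we get $\beta/2\ge\beta-n$, which contradicts $\alpha>2$.

So $\lambda_j$ and $Z_j$ are bounded along a subsequence, and $Z_j\ge c>0$. Since $\liminf V_j\ge\psi*\mu$, Fatou's lemma shows that $|X-e_n|^{-2\beta\mu_*}$ is integrable near $e_n$. This means that $2\beta\mu_*<n$. By \eqref{BM}, the densities of $\mu_j$ are bounded in $L^r(\Sp^n)$ for some $r>1$. Hence $V_j=\psi*\mu_j$ is uniformly bounded.
\end{proof}

\begin{proposition}\label{prop:stable}
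If $\vartheta<1$, there is a non-radial normal solution.
\end{proposition}

\begin{proof}
We use the fixed point index relative to $\mathcal K$, see \cite[Section 11]{Am}. By Lemma \ref{lem:comp} and homotopy in $\lambda$, the index of $T_0$ on a large ball is $0$. We shall prove that $V_0$ is an isolated fixed point of index $1$. Then $T_0$ has another fixed point, which is not radial by Theorem \ref{thm:LLWY} ii).

The derivative of $T_0$ at $V_0$ is the compact operator $\mathcal A\phi=\beta\,\psi*\big((\phi-\av\phi)p_0\big)$, where the average is taken with respect to $p_0$. It suffices to show that $\mathcal A$ has no eigenvalue $\kappa\ge1$ in $\mathcal X$. Indeed, the maps $V_0+r(T_0-V_0)$, $0\le r\le1$, then have no other fixed point in a small ball around $V_0$, and they deform $T_0$ into a constant within $\mathcal K$.

Since $\mathcal A$ commutes with rotations, we can treat each even $\ell$ separately. For $\ell\ge2$, \eqref{G0} gives $\kappa\le\vartheta<1$. For $\ell=0$ we argue by displacement convexity, in the spirit of \cite{LLWY}. Let $\phi(t)$ be an even eigenfunction with $\kappa\geq1$, and write $\Theta(t)=\int_{-\infty}^t(\phi-\av\phi)p_0=h(t)p_0(t)$. The function $h$ is odd and bounded. With $U_0=\log p_0$ we have $\kappa\dot\phi=-\beta\,\ddot k*\Theta$ and $\ddot U_0=-\beta\,\ddot k*p_0$. Integrating by parts and using $\ddot k\ge0$,
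$$
\kappa\int(\dot h^2-h^2\ddot U_0)\,p_0=\kappa\int\frac{\dot\Theta^2}{p_0}=\beta\iint\ddot k(t-t')\Theta(t)\Theta(t')\le-\int h^2\ddot U_0\,p_0 .
$$
As $\ddot U_0\le0$, it follows that $h$ is constant, hence zero. Then $\phi$ is constant and $\kappa\phi=\mathcal A\phi=0$, a contradiction.
\end{proof}

\subsection{The case $\vartheta\ge1$}

\begin{proposition}\label{prop:unstable}
If $\vartheta>1$, or if $\vartheta=1$ and $n\ge5$, there is a non-radial normal solution.
\end{proposition}

\begin{proof}
Let $\zeta=\omega_1^2+\omega_2^2$. Let $\mathcal P$ be the set of continuous probability densities $p$ with the following properties: $p$ depends only on $|t|$ and $\zeta$; it is $C^1$ in $\omega$ and non-decreasing in $\zeta$; the functions $\log(a^\beta p)$ and $\nabla_\omega\log p$ are bounded. We set
$$
\mathcal F(p)=\int p\log p+\frac\beta2\int p\,(L*p),\qquad\Gamma p=\frac{e^{-\beta L*p}}{\int e^{-\beta L*p}}.
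$$
We look for a fixed point of $\Gamma$ with $\mathcal F<\mathcal F(p_0)$ by iterating $\Gamma$, as is done for point vortex equilibria in \cite{TW}. A direct computation gives
\begin{equation}\label{desc}
\mathcal F(p)-\mathcal F(\Gamma p)=\int p\log\frac p{\Gamma p}+\frac\beta2\int(p-\Gamma p)\,\psi*(p-\Gamma p)\ge\frac12\|p-\Gamma p\|_{L^1}^2 .
\end{equation}
The inequality holds by Pinsker's inequality and because $\psi(S)=\sum_jS^j/j$ is positive definite.

\textbf{Step 1.} We show that $\Gamma(\mathcal P)\subset\mathcal P$. Only the monotonicity needs a proof. Let $\Omega=\omega_n\partial_{1}-\omega_1\partial_{n}$, so that $\Omega\zeta=2\omega_1\omega_n$. For $p\in\mathcal P$, the function $\Omega p$ is odd in $\omega_1$ and in $\omega_n$, and it is non-negative on the quadrant $\{\omega_1,\omega_n>0\}$. On this quadrant $\Omega(-L*p)=-L*\Omega p$ is the integral of $\Omega p$ over the quadrant against the kernel
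$$
-\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,L\Big(\tau,\ \epsilon_1\omega_1\omega_1'+\epsilon_2\omega_n\omega_n'+\sum_{1<i<n}\omega_i\omega_i'\Big).
$$
This kernel is non-negative because $-L$ is convex in $s$. So $\Gamma p$ is non-decreasing in $\zeta$.

\textbf{Step 2.} We prove a priori bounds on $\mathcal P$. We have $-C\le G\le\log4-\log|\omega-\omega'|^2$. The mean of $\log|\omega-\omega'|^2$ over the rotations of $(\omega_1',\omega_2')$ is at least $\log\zeta'$. By monotonicity in $\zeta$, $\av{-\log\zeta}\le\int-\log\zeta\,d\omega<\infty$. Hence $|G*p|\le C$ on $\mathcal P$, with $C$ independent of $p$. Recall that $k-|\tau|$ is bounded. Moreover $\langle\!\langle|t-t'|\rangle\!\rangle\ge\av{|t|}$ by evenness, and $\int p\log p\ge-\av{|t|}-\log2$. Therefore
\begin{equation}\label{coer}
\mathcal F(p)\ge\Big(\frac\beta2-1\Big)\av{|t|}-C,\qquad\|\psi*p\|_{\infty}\le C\big(1+\av{|t|}\big).
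\end{equation}

\textbf{Step 3.} Let $Y=\zeta-\frac2n\in\mathcal H_2$ and $p_1=p_0(1+\varepsilon\phi_0Y)$. For small $\varepsilon>0$ we have $p_1\in\mathcal P$ and
$$
\mathcal F(p_1)-\mathcal F(p_0)=\frac{\varepsilon^2}2(1-\vartheta)\int p_0\phi_0^2\,dt\int Y^2d\omega-\frac{\varepsilon^3}6\int p_0\phi_0^3\,dt\int Y^3d\omega+O(\varepsilon^4).
$$
The variable $\zeta$ has the Beta distribution with parameters $1$ and $\frac{n-2}2$, so $\int Y^3d\omega>0$ when $n\ge5$. Under either hypothesis we can thus fix $\varepsilon$ so that $\mathcal F(p_1)<\mathcal F(p_0)$.

Let $p_{j+1}=\Gamma p_j$ for $j\ge1$. By \eqref{desc} and \eqref{coer}, $\mathcal F(p_j)$ decreases to a finite limit, $\|p_j-\Gamma p_j\|_{L^1}\to0$, and $\psi*p_j$ is uniformly bounded. Then $a^\beta p_{j+1}$ is uniformly bounded, so $\psi*p_{j+1}$ is bounded in $C^1(\Sp^n)$. Hence $a^\beta p_j$ converges uniformly along a subsequence. The limit density $p$ solves \eqref{eq:p} and satisfies $\mathcal F(p)\le\mathcal F(p_1)<\mathcal F(p_0)$. It is even in $t$ and different from $p_0$, so it is not radial by Theorem \ref{thm:LLWY} ii).
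\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} M. Ahmedou, L. Wu, L. Zhang, Classification and a priori estimates for the singular prescribing $Q$-curvature equation on 4-manifold, \emph{J. Funct. Anal.} (2022).

\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \emph{SIAM Rev.} 18 (1976), 620--709.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{CL} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} 56 (2003), 1667--1727.

\bibitem{DMPP} A. DelaTorre, G. Mancini, A. Pistoia, L. Provenzano, Non-degeneracy of the bubble in a fractional and singular 1D Liouville equation, arXiv:2404.14119.

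\bibitem{DEM} M. del Pino, P. Esposito, M. Musso, Nondegeneracy of entire solutions of a singular Liouville equation, \emph{Proc. Amer. Math. Soc.} 140 (2012), 581--588.

\bibitem{Es} P. Esposito, Blowup solutions for a Liouville equation with singular data, \emph{SIAM J. Math. Anal.} 36 (2005), 1310--1345.

\bibitem{GHLWXY} C. Gui, Y. Hu, T. Li, J. Wei, Z. Xie, Z. Ye, Rigidity of a $Q$-curvature-type problem on $\Sp^N$ in every dimension $N\ge3$, arXiv:2610.11338.

\bibitem{GLWY} C. Gui, T. Li, J. Wei, Z. Ye, A positive answer to the generalized Chang--Yang conjecture on $\Sp^N$, arXiv:2608.13497.

\bibitem{HMM} A. Hyder, G. Mancini, L. Martinazzi, Local and nonlocal singular Liouville equations in Euclidean spaces, \emph{Int. Math. Res. Not.} (2021); arXiv:1808.03624.

\bibitem{LLWY} H. Li, T. Li, J. Wei, W. Yang, Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$, arXiv:2610.11056.

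\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, \emph{Comm. Math. Phys.} 200 (1999), 421--444.

\bibitem{PT} J. Prajapat, G. Tarantello, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001), 967--985.

\bibitem{TW} B. Turkington, N. Whitaker, Statistical equilibrium computations of coherent structures in turbulent shear layers, \emph{SIAM J. Sci. Comput.} 17 (1996), 1414--1433.

\end{thebibliography}

\end{document}
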